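\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\be}{\mathbf e}
\newcommand{\diam}{\operatorname{diam}}

\title[Metrization of contractive function systems]{Meir--Keeler, Rakotch and Banach metrization of contractive function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

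\begin{document}

\begin{abstract}
We prove that a function system on a completely metrizable space is topologically contracting if and only if it consists of Meir--Keeler contractions for some complete admissible metric. The Meir--Keeler modulus can be fixed in advance: a modulus $\psi$ serves all systems if and only if $\psi^n(\e)<2\e$ for all $n$ and all small $\e$. We also characterize the systems that can be made Rakotch or Banach contracting, and answer the metrization questions of Banakh, Kubi\'s, Novosad, Nowak and Strobin.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how strongly a topologically contracting function system can be made to contract by a change of metric. All spaces are Tychonoff, and a metric is {\em admissible} if it generates the given topology.

A {\em function system} on a space $X$ is a finite non-empty family $\F$ of continuous self-maps of $X$. We write $\F^n$ for the set of compositions of $n$ members of $\F$, where $n\in\w=\{0,1,\dots\}$, and put $\F(S)=\bigcup_{f\in\F}f(S)$. A set $S$ is {\em invariant} if $\F(S)\subset S$. The system is {\em compact-dominating} if every compact set lies in an invariant compact set. It is {\em topologically contracting} \cite{Mih} if, in addition, $\bigcap_{n}f_0\circ\dots\circ f_n(K)$ is a singleton for all $(f_n)\in\F^\w$ and all non-empty invariant compact sets $K$.

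For a pseudometric $d$ on $X$ let
$$d\w_\F(t)=\sup\{d(f(x),f(y)):f\in\F,\ d(x,y)\le t\}.$$
By a {\em modulus} we mean a non-decreasing function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(\e)>\e$ for all $\e$. Its iterates are denoted by $\psi^n$. With respect to $d$, the system $\F$ is called
\begin{itemize}
\item {\em Banach contracting} if $\sup_{t>0}d\w_\F(t)/t<1$;
\item {\em Rakotch contracting} if $\sup_{t\ge a}d\w_\F(t)/t<1$ for all $a>0$;
\item {\em eventually contracting} if $d\w_{\F^n}(t)\to0$ for all $t>0$;
\item {\em $\psi$-contracting} if for all $\e>0$, $f\in\F$ and $x,y\in X$
\begin{equation}\label{MK}
d(x,y)<\psi(\e)\ \Ra\ d(f(x),f(y))<\e;
\end{equation}
\item {\em Meir--Keeler contracting} if it is $\psi$-contracting for some modulus $\psi$;
\item {\em Edelstein contracting} if $d(f(x),f(y))\le d(x,y)$ for all $f\in\F$ and $x,y\in X$, with strict inequality when $d(x,y)>0$.
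\end{itemize}
Meir and Keeler \cite{MK} use a bound $\e+\delta(\e)$, not necessarily monotone, in place of $\psi(\e)$. This gives the same class, since one can take $\psi(\e)=\sup_{t\le\e}(t+\min\{1,\delta(t)\})$. We have
\smallskip

\centerline{Banach $\Ra$ Rakotch $\Ra$ Meir--Keeler $\Ra$ Edelstein,\qquad Rakotch $\Ra$ Eventual,}
\smallskip

\noindent and the conditions of Krasnoselski\u\i{} and Matkowski lie between the last two, see \cite{BKNNS}.

Meyers \cite{Mey} and Leader \cite{Lea} showed that a single continuous map is a Banach contraction for some admissible metric whenever all its orbits converge to a fixed point, uniformly on a neighborhood of that point. Ko and Tan \cite{KT} treated families with a common fixed point. For general systems Banach remetrization can fail already on the attractor. This was discovered by Kameyama \cite{Kam}, who also gave a criterion for attractors. Miculescu and Mihail obtained Browder contracting metrics on attractors \cite{MM1}, a sufficient condition on general metric spaces \cite{MM2}, and a version for sets without topology \cite{MM3}; see the survey \cite{LSS}.

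The strongest result known to us that covers {\em all} topologically contracting systems on (completely) metrizable spaces is due to Banakh, Kubi\'s, Novosad, Nowak and Strobin \cite[6.3, 6.4]{BKNNS}: some (complete) admissible metric makes the system Edelstein contracting. This conclusion does not characterize topological contractivity, because an Edelstein contraction of a complete space need not have a fixed point. Nor can it be raised to eventual contractivity \cite[6.5]{BKNNS}.

Our principal result, Theorem~\ref{main}, replaces ``Edelstein'' by ``Meir--Keeler'' with no additional hypothesis. This does give a characterization (Corollary~\ref{char}). Moreover, one modulus works for all systems on all spaces, for instance the {\em dyadic modulus}
$$\psi_0(\e)=\tfrac12(\e+2^k)\quad\mbox{for }2^{k-1}\le\e<2^k,\ k\in\IZ,$$
and the theorem identifies all moduli with this property. Example~\ref{noBW} shows that the Meir--Keeler condition cannot be replaced by that of Boyd and Wong \cite{BW}, nor by any inequality $d(f(x),f(y))\le\varphi(d(x,y))$ with $\varphi(t)<t$.

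After the preparatory Sections~\ref{s2} and \ref{s3}, these results are proved in Section~\ref{s4}. In Section~\ref{s5} we show that Rakotch metrizability is equivalent to total contractivity. This solves Problem~6.10 of \cite{BKNNS}, and the same construction strengthens the other main result of that paper, Theorem~6.12. In Section~\ref{s6} we extend Kameyama's criterion from attractors to arbitrary spaces. There we also answer in the negative Problems~6.6 and 6.16 of \cite{BKNNS} and the question on the ``shark teeth'' that follows Example~6.13 of that paper.

\section{Contracting function systems and adapted pseudometrics}\label{s2}

In this section we recall what we need from \cite{BKNNS} and introduce three operations on pseudometrics.

A {\em multimetric} is a point-separating family of pseudometrics. It is {\em admissible} if it generates the topology, {\em bounded} if all its members are bounded, and {\em sequentially complete} if every sequence that is Cauchy for all its members converges. A contractivity condition holds for a multimetric if it holds for each member.

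Say that a set $S\subset X$ {\em shrinks into} an open cover $\U$ of $X$ if, for all large $n$, each set $f(S)$ with $f\in\F^n$ lies in a member of $\U$. A function system having a non-empty invariant compact set is called
\begin{itemize}
\item {\em compactly contracting} if every compact set shrinks into every open cover;
\item {\em locally contracting} if for every compact set $K$ and open cover $\U$ some neighborhood of $K$ shrinks into $\U$;
\item {\em totally contracting} if every compact set has a neighborhood that shrinks into every open cover.
\end{itemize}

\begin{theorem}[{\cite{Mih}, \cite[1.1, 2.2, 2.3, 5.6, 5.8]{BKNNS}}]\label{known}
Let $\F$ be a function system on a space $X$.
\begin{enumerate}
\item $\F$ is topologically contracting if and only if it is compactly contracting. In this case it has an {\em attractor}: a non-empty compact metrizable set $A=\F(A)$ such that $\F^n(K)\to A$ in the Vietoris topology for every non-empty compact $K\subset X$.
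\item If $X$ is metrizable and $\F$ is topologically contracting, then $\F$ is locally contracting.
\item If $\F$ is compact-dominating and is Edelstein or eventually contracting for some admissible multimetric, then $\F$ is locally contracting.
\end{enumerate}
\end{theorem}

The letter $A$ always denotes the attractor. For a pseudometric $\rho$ and $S\subset X$ put
$$\rho^{[n]}(x,y)=\max_{f\in\F^n}\rho(f(x),f(y)),\qquad \Delta_n(\rho,S)=\max_{f\in\F^n}\diam_\rho f(S),$$
and $B_\rho(S,\eta)=\{x\in X:\rho(x,S)<\eta\}$. A continuous pseudometric $\rho$ will be called {\em adapted} if $\rho^{[1]}\le\rho\le1$. For such $\rho$ the sets $B_\rho(A,\eta)$ are open and invariant.

In the rest of this section $\F$ is locally contracting. In particular, $\Delta_n(\rho,A)\to0$ for every continuous pseudometric $\rho$. The first operation is standard, cf.\ \cite{Mey}, \cite{KT}, \cite[6.2]{BKNNS}.

\begin{lemma}\label{bar}
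For every continuous pseudometric $\rho$ the pseudometric $\bar\rho=\sup_{n\in\w}\min\{1,\rho^{[n]}\}$ is adapted. Every neighborhood $U$ of $A$ contains $B_{\rho'}(A,1)$ for some adapted $\rho'$.
\end{lemma}

\begin{proof}
Only the continuity of $\bar\rho$ needs checking. Given $x$ and $\e>0$, apply local contractivity to $\{x\}$ and the cover by open $\rho$-balls of radius $\e/2$. We get a neighborhood $O$ of $x$ and $N$ such that $\rho^{[n]}(x,y)\le\e$ for $y\in O$ and $n\ge N$. After shrinking $O$, this holds for $n<N$ too.

For the second claim take a continuous $g:X\to[0,1]$ equal to $0$ on $A$ and to $1$ off $U$, and let $\rho'=\bar\rho$ for $\rho(x,y)=|g(x)-g(y)|$.
\end{proof}

The second operation collapses a neighborhood of the attractor to a point.

\begin{lemma}\label{collapse}
Let $\rho$ be adapted, $\eta>0$, and $u(x)=\max\{0,\rho(x,A)-\eta\}$. Then
$$q_{\rho,\eta}(x,y)=\min\{\rho(x,y),\,u(x)+u(y)\}$$
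is an adapted pseudometric vanishing on $B_\rho(A,\eta)$. It satisfies $|u(x)-u(y)|\le q_{\rho,\eta}(x,y)$ and
$$\rho^{[m]}\le q_{\rho,\eta}+2\eta+\Delta_m(\rho,A)\quad\mbox{for all }m\in\w.$$
\end{lemma}

\begin{proof}
The function $u$ is non-negative and $1$-Lipschitz for $\rho$, and $u\circ f\le u$ for $f\in\F$. This gives everything except the last inequality. For $f\in\F^m$ we have $\rho(f(x),f(y))\le\rho(x,y)$. Passing through the images of points of $A$ nearest to $x$ and $y$, we also get
$$\rho(f(x),f(y))\le\rho(x,A)+\Delta_m(\rho,A)+\rho(y,A)\le u(x)+u(y)+2\eta+\Delta_m(\rho,A).$$
The two estimates together give the claim.
\end{proof}

The third operation is the familiar geometric weighting of iterates, cf.\ \cite[6.14]{BKNNS}.

\begin{lemma}\label{weight}
Let $0<\lambda<\mu<1$ and let $\kappa$ be a continuous pseudometric. Assume that $\Delta_n(\kappa,U)\le C\lambda^n$ for some open $U\supset A$, some constant $C$ and all $n$. Then $e=\sup_{n\in\w}\mu^{-n}\kappa^{[n]}$ is a continuous pseudometric with $e\ge\kappa$ and $e^{[1]}\le\mu e$. This applies to $\kappa=q_{\rho,\eta}$ for every $\mu\in(0,1)$.
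\end{lemma}

\begin{proof}
Given $x,y$, choose $N$ with $\F^N(\{x,y\})\subset U$. The open set $O=\bigcap_{f\in\F^N}f^{-1}(U)$ contains $x$ and $y$, and $\kappa^{[n]}\le C\lambda^{n-N}$ on $O\times O$ for $n\ge N$. Hence $\mu^{-n}\kappa^{[n]}\to0$ uniformly on $O\times O$, so $e$ is finite and continuous. The two inequalities follow from the definition of $e$. For $\kappa=q_{\rho,\eta}$ take $U=B_\rho(A,\eta)$.
\end{proof}

\section{Meir--Keeler contracting function systems on multimetric spaces}\label{s3}

In this section we check that the Meir--Keeler condition, unlike the Edelstein condition, forces topological contractivity on complete spaces. For complete metric spaces the existence of an attractor is known, see e.g.\ \cite{Dum}. The proof below adapts the arguments of \cite{MK} and \cite[5.6]{BKNNS}.

\begin{theorem}\label{direct}
Every Meir--Keeler contracting function system $\F$ on a sequentially complete multimetric space $(X,\D)$ is locally contracting.
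\end{theorem}

\begin{proof}
Fix $x\in X$ and put $K_n=\F^n(\{x\})$ and $S=\bigcup_nK_n$. Let $d\in\D$, let $\psi$ be a modulus satisfying \eqref{MK}, and let $d_H$ be the Hausdorff pseudometric on non-empty finite sets. Then $d_H(K,L)<\psi(\e)$ implies $d_H(\F(K),\F(L))<\e$.

Suppose that numbers $t_n\ge0$ satisfy $t_n<\psi(\e)\Ra t_{n+1}<\e$ for all $n$ and all $\e>0$. Then $(t_n)$ is non-increasing. Its limit is zero, since a positive limit $\e$ would violate the implication. Hence $d_H(K_n,K_{n+1})\to0$ and $d^{[n]}\to0$ pointwise. As $d^{[n]}\le d$, it follows that $\Delta_n(d,T)\to0$ for every $d$-totally bounded set $T$.

Given $\e>0$, choose $n$ with $d_H(K_n,K_{n+1})<\psi(\e)-\e$. If $d_H(K_{n+1},K_m)<\e$, then $d_H(K_n,K_m)<\psi(\e)$ and so $d_H(K_{n+1},K_{m+1})<\e$. By induction, $d_H(K_{n+1},K_m)<\e$ for all $m>n$. Thus $S$ is totally bounded and $\Delta_n(d,S)\to0$ for every $d\in\D$.

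For $(f_n)\in\F^\w$ the points $f_0\circ\dots\circ f_m(x)$, $m\ge n$, lie in $f_0\circ\dots\circ f_n(S)$. So they form a Cauchy sequence, whose limit depends continuously on $(f_n)$. The set $C$ of these limits is compact and invariant. If $K$ is compact, then $\Delta_n(d,C\cup K)\to0$ for all $d\in\D$, so every neighborhood of $C$ contains all but finitely many of the sets $\F^n(K)$. Therefore the invariant set $C\cup\bigcup_n\F^n(K)$ is compact. So $\F$ is compact-dominating, and Theorem~\ref{known}(3) applies.
\end{proof}

\section{Meir--Keeler metrization of contracting function systems}\label{s4}

In this section we prove the converse of Theorem~\ref{direct} and find all moduli that can be used in it.

\begin{definition}
A modulus $\psi$ is {\em slow} if there is $\e_0>0$ such that $\psi^n(\e)<2\e$ for all $n\in\w$ and $0<\e\le\e_0$. A number $c>0$ is a {\em barrier} of $\psi$ if $\psi(t)<c$ for all $0<t<c$.
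\end{definition}

The dyadic modulus $\psi_0$ is slow, and the powers of $2$ are its barriers. Condition \eqref{MK} allows a distance to stay just below a barrier for an arbitrarily long time. We shall use this freedom to absorb slow or non-uniform convergence of the system.

\subsection{Constructing $\psi$-contractive pseudometrics}

\begin{lemma}\label{barriers}
Every slow modulus has barriers $c_0>c_1>\cdots$ such that $c_k\le2c_{k+1}$ for all $k$ and $c_k\to0$.
\end{lemma}

\begin{proof}
For $\e\le\e_0$ the strictly increasing sequence $\psi^n(\e)$ has a limit $\e^+\le2\e$. This limit is a barrier: if $t<\e^+$, then $t\le\psi^n(\e)$ for some $n$, and $\psi(t)\le\psi^{n+1}(\e)<\e^+$.

Put $c_0=\e_0^+$, and suppose that a barrier $c_k\le2\e_0$ has been chosen. If $\e^+\ge c_k/2$ for some $\e<c_k/2$, put $c_{k+1}=\e^+\le2\e<c_k$. Otherwise $\psi(\e)<\e^+<c_k/2$ for all $\e<c_k/2$, so $c_{k+1}=c_k/2$ is a barrier. If $c=\lim c_k$ were positive, we would have $\psi(c)<c_k$ for all $k$, contradicting $\psi(c)>c$.
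\end{proof}

The next lemma treats a single scale. The function it produces need not satisfy the triangle inequality.

\begin{lemma}\label{scale}
Let $\F$ be a locally contracting function system on $X$, let $c$ be a barrier of a modulus $\psi$, and let $0<b<c$. For every continuous pseudometric $Q$ and $\tau>0$ there are a symmetric function $D:X\times X\to[0,c)$, a continuous pseudometric $P$, and a number $b'<c$ such that for all $x,y,z\in X$:
\begin{enumerate}
\item $D(x,x)=0$ and $|D(x,y)-D(x,z)|\le P(y,z)$;
\item $D(x,y)<\psi(\e)$ implies $D(f(x),f(y))<\e$, for all $\e>0$ and $f\in\F$;
\item $Q(x,y)\ge\tau$ implies $D(x,y)\ge b$;
\item if $D(x,y)\le b$ and $D(y,z)\le b$, then $D(x,z)\le b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\overline{Q/\tau}$ and choose $m\ge1$ with $\Delta_m(\rho,A)\le\frac14$. Lemma~\ref{weight} gives a continuous pseudometric $e\ge q_{\rho,1/8}$ with $e^{[1]}\le\frac14e$. By Lemma~\ref{collapse},
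\begin{equation}\label{tail}
\rho^{[m]}-\tfrac12\le e.
\end{equation}
Consider the function
$$E=\max\Big\{4^{m+1}e,\ \max_{0\le n<m}4^{n+1}\big(\rho^{[n]}-\tfrac12\big)\Big\}.$$
It is symmetric, non-negative and zero on the diagonal. Moreover,
\begin{itemize}
\item[(a)] $|E(x,y)-E(x,z)|\le4^{m+1}\max\{e(y,z),\rho(y,z)\}$;
\item[(b)] $E(f(x),f(y))\le\frac14E(x,y)$ for $f\in\F$;
\item[(c)] $Q(x,y)\ge\tau$ implies $E(x,y)\ge2$;
\item[(d)] $E(x,z)\le E(x,y)+E(y,z)+4^m$.
\end{itemize}
Items (a) and (d) follow from the triangle inequalities for $e$ and $\rho^{[n]}\le\rho$. Item (c) follows from the term $n=0$. For (b), note that the $n$th term of the inner maximum at $(f(x),f(y))$ is at most $4^{n+1}(\rho^{[n+1]}(x,y)-\frac12)$. If $n<m-1$, this is a quarter of the next term at $(x,y)$. If $n=m-1$, it is at most $4^me(x,y)\le\frac14E(x,y)$ by \eqref{tail}. The term $4^{m+1}e$ is handled by $e^{[1]}\le\frac14e$.

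Let $h$ be the function on $[0,\infty)$ that vanishes on $[0,1]$, satisfies $h(2^n)=\psi^{n-1}(b)$ for $n\ge1$, and is affine on each interval $[2^{n-1},2^n]$. Since $c$ is a barrier, $h$ takes values in $[0,c)$. It is $c$-Lipschitz, and strictly increasing on $[1,\infty)$. Put
$$D=h\circ E,\qquad P=4^{m+1}c\cdot\max\{e,\rho\},\qquad b'=h(4+4^m).$$
As $h(2)=b$, statements (1), (3), (4) follow from (a), (c), (d).

To prove (2), suppose that $D(f(x),f(y))\ge\e>0$. Then $2^{n-1}<E(f(x),f(y))\le2^n$ for some $n\ge1$, and $h(2^n)\ge\e$. By (b), $E(x,y)>2^{n+1}$, so $D(x,y)\ge h(2^{n+1})=\psi(h(2^n))\ge\psi(\e)$.
\end{proof}

We now assemble the scales, so that the later ones repair the triangle inequality for the earlier ones.

\begin{proposition}\label{MKprop}
Let $\F$ be a locally contracting function system on $X$ and let $\psi$ be a slow modulus. For every continuous pseudometric $\rho$ there are $b_0>0$ and a bounded continuous pseudometric $d\ge\min\{\rho,b_0\}$ for which $\F$ is $\psi$-contracting.
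\end{proposition}

\begin{proof}
Take the barriers $c_k$ from Lemma~\ref{barriers} and put $\tau_k=c_{k+1}/2$. Start with $Q_0=\rho$ and any $b_0\in(c_0/2,c_0)$. Given $Q_k$ and $b_k\in(c_k/2,c_k)$, apply Lemma~\ref{scale} to $c_k,b_k,Q_k,\tau_k$ and obtain $D_k,P_k,b_k'$. Put $Q_{k+1}=\max\{Q_k,P_k\}$ and choose $b_{k+1}$ with
\begin{equation}\label{choice}
\max\{\tfrac12c_{k+1},\ \tfrac12b_k',\ c_k-b_k\}<b_{k+1}<c_{k+1}.
\end{equation}
This is possible because $\frac12b_k'$ and $c_k-b_k$ are smaller than $\frac12c_k\le c_{k+1}$. Define
$$d(x,y)=\max_{k\in\w}D_k(x,y).$$
The maximum is attained, since $0\le D_k<c_k\to0$. Hence $d$ inherits \eqref{MK} from the functions $D_k$. It is symmetric, bounded, and zero on the diagonal.

We claim that
\begin{equation}\label{lower}
d\ge\min\{Q_k,b_k\}\quad\mbox{for all }k\in\w.
\end{equation}
Let $t=Q_k(x,y)>0$ and let $j\ge k$ be the least index with $t\ge\tau_j$. Then $Q_j(x,y)\ge\tau_j$, so $d(x,y)\ge b_j$ by Lemma~\ref{scale}(3). If $j=k$, we are done. If $j>k$, then $t<\tau_{j-1}=c_j/2<b_j\le d(x,y)$.

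For the triangle inequality it suffices to show that $D_k(x,z)\le d(x,y)+d(y,z)$ for each $k$. We distinguish three cases.
\smallskip

1. One of $d(x,y)$, $d(y,z)$ is smaller than $b_{k+1}$. By symmetry assume that it is the second. Then \eqref{lower} gives $P_k(y,z)\le Q_{k+1}(y,z)\le d(y,z)$, and so
$$D_k(x,z)\le D_k(x,y)+P_k(y,z)\le d(x,y)+d(y,z).$$

2. Both are at least $b_{k+1}$ and at most $b_k$. By Lemma~\ref{scale}(4) and \eqref{choice},
$$D_k(x,z)\le b_k'<2b_{k+1}\le d(x,y)+d(y,z).$$

3. Both are at least $b_{k+1}$ and one exceeds $b_k$. By \eqref{choice},
$$D_k(x,z)<c_k<b_k+b_{k+1}\le d(x,y)+d(y,z).$$

Thus $d$ is a pseudometric. Since $D_j\le P_j\le Q_k$ for $j<k$, we have $d\le\max\{Q_k,c_k\}$ for all $k$, so $d$ is continuous. Finally, $d\ge\min\{\rho,b_0\}$ is the case $k=0$ of \eqref{lower}.
\end{proof}

\subsection{Universal moduli}

The following systems will show that slowness is also necessary.

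\begin{example}\label{square}
Let $J=\{0\}\times[0,1]$ and let $n_1<n_2<\cdots$ be integers with $n_k>k$. There is a topologically contracting system $\F$ of three maps on $[0,1]^2$ such that, for every $k\ge1$, the arc $J$ is the union of $2^{k+1}$ sets of the form $g(J)$ with $g\in\F^{n_k+1}$.
\end{example}

\begin{proof}
Let $\theta:[0,1]\to[0,1]$ be the continuous function with $\theta(0)=0$ and slope $1-\frac1{2n_k}$ on $[2^{-k},2^{1-k}]$ for $k\ge1$. It is increasing, and $0\le y-\theta(y)\le2^{-k}/n_k$ for $y\le2^{1-k}$. Hence $\theta^{n_k}(1)\ge\theta^{n_k}(2^{1-k})\ge2^{-k}$. Let $\F$ consist of the maps
$$f_i(t,y)=\big(\tfrac{t+i}2,\theta(y)\big)\quad(i=0,1),\qquad f_2(t,y)=\big(0,\min\{1,t+\tfrac y2\}\big).$$
They are Edelstein contractions for the metric $2|t-t'|+|y-y'|$, so $\F$ is topologically contracting by Theorem~\ref{known}.

As $n_k>k$, for every integer $0\le l<2^{k+1}$ there is $f\in\{f_0,f_1\}^{n_k}$ with $f(0,y)=(l2^{-k-1},\theta^{n_k}(y))$. Then $f_2\circ f(J)$ is a subarc of $J$ containing $\{0\}\times[l2^{-k-1},(l+1)2^{-k-1}]$.
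\end{proof}

\begin{theorem}\label{main}
For a modulus $\psi$ the following conditions are equivalent:
\begin{enumerate}
\item $\psi^n(\e)<2\e$ for all $n\in\w$ and all sufficiently small $\e>0$;
\item every locally contracting function system on a (sequentially complete) multimetric space $(X,\D)$ is $\psi$-contracting for some bounded (sequentially complete) admissible multimetric of cardinality at most $|\D|$;
\item every topologically contracting function system on a (completely) metrizable space is $\psi$-contracting for some bounded (complete) admissible metric;
\item every topologically contracting system of three maps on $[0,1]^2$ is $\psi$-contracting for some admissible metric.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ Apply Proposition~\ref{MKprop} to each $\rho\in\D$. The resulting pseudometrics are continuous and majorize truncations of the members of $\D$. So they form an admissible multimetric whose Cauchy sequences are $\D$-Cauchy.
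\smallskip

The implication $(2)\Ra(3)$ follows from Theorem~\ref{known}(2), and $(3)\Ra(4)$ is trivial.
\smallskip

$(4)\Ra(1)$ Suppose that (1) fails. For every $k\ge1$ choose $\e_k\le4^{-k}$ and $N_k\ge1$ with $\psi^{N_k}(\e_k)\ge2\e_k$. Take the system $\F$ of Example~\ref{square} for an increasing sequence $n_k\ge(k+2)N_k$. By (4), it is $\psi$-contracting for some admissible metric $d$.

Fix $k$. Let $\ell(x,y)$ be the least number of steps, each of $d$-length less than $\e_k$, needed to get from $x$ to $y$ in the square. The square is compact and connected, so $\ell$ is a bounded integer-valued metric. Clearly $\ell^{[1]}\le\ell$. Applying \eqref{MK} $N_k$ times, we see that $d(x,y)<2\e_k$ implies $d^{[N_k]}(x,y)<\e_k$. Thus every map in $\F^{N_k}$ turns two consecutive steps into one, that is, $\ell^{[N_k]}\le\lceil\ell/2\rceil$.

Let $m=\diam_\ell J$. Each set $g(J)$ with $g\in\F^{n_k+1}$ has $\ell$-diameter at most $\lceil m/2^{k+2}\rceil$. The connected set $J$ is the union of $2^{k+1}$ such closed sets, so
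$$m\le2^{k+1}\Big(\frac m{2^{k+2}}+1\Big).$$
Hence $m\le2^{k+2}$ and $\diam_dJ\le m\e_k\le2^{2-k}$. Since $k$ was arbitrary, $\diam_dJ=0$, a contradiction.
\end{proof}

Combining Theorems~\ref{direct} and \ref{main}, we obtain:

\begin{corollary}\label{char}
For a function system $\F$ on a completely metrizable space the following conditions are equivalent:
\begin{enumerate}
\item $\F$ is topologically contracting;
\item $\F$ is Meir--Keeler contracting for some complete admissible metric;
\item $\F$ is $\psi_0$-contracting for some bounded complete admissible metric.
\end{enumerate}
In particular, a continuous self-map $f$ is a Meir--Keeler contraction for some complete admissible metric if and only if its iterates converge to a fixed point of $f$ uniformly on compact sets.
\end{corollary}

\begin{remark}
There is no universal comparison function of Matkowski type, even on the square. Let $\varphi$ be non-decreasing with $\varphi^n(t)\to0$ for all $t$. In Example~\ref{square} choose $n_k$ with $\varphi^{n_k+1}(k)\le4^{-k}$. An admissible metric $d$ with $d^{[1]}\le\varphi\circ d$ would satisfy $\diam_dJ\le2^{k+1}4^{-k}$ for all $k\ge\diam_dJ$, which is impossible.
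\end{remark}

In infinite dimensions even a comparison function depending on the system may fail to exist. The map below is locally contracting, but is eventually contracting for no admissible metric \cite[6.5]{BKNNS}. No regularity of $\varphi$ is assumed.

\begin{example}\label{noBW}
Let $f(x)=x/2$ on $\IR^\w$. There is no admissible metric $d$ such that $d(f(x),f(y))\le\varphi(d(x,y))$ for all $x\ne y$ and some function $\varphi:(0,\infty)\to[0,\infty)$ with $\varphi(t)<t$ for all $t$.
\end{example}

\begin{proof}
Suppose that $d$ and $\varphi$ exist, and put $V(x)=d(x,0)$. Then $V(2x)>V(x)$ for $x\ne0$. Choose $r>0$ such that $V(x)\le r$ implies $|x_0|<1$. The neighborhood $\{V<r\}$ of $0$ contains a coordinate line $\IR\be$. The function $v(t)=\sup_nV(2^nt\be)$ is lower semicontinuous on $[1,2]$, so it attains its minimum $\e\in(0,r]$ at some $t_0$.

Let $G=\{V>\varphi(\e)\}$. The open sets $\{t\in[1,2]:2^nt\be\in G\}$ increase with $n$ and cover $[1,2]$. Hence $G$ contains a ray $L=\{t\be:t\ge2^N\}$. Let $G_0$ be the component of $G$ containing $L$. It is open, as $\IR^\w$ is locally connected. The connected set $2G_0\subset G$ meets $L$, so $2G_0\subset G_0$.

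For $x\in G$ we have $V(2x)\ne\e$, since otherwise $V(x)\le\varphi(\e)$. At the point $x=2^Nt_0\be\in G_0$ we have $V(2x)<V(4x)\le\e$. By connectedness, $V(x)\le V(2x)<\e\le r$ on all of $G_0$. But the open set $G_0$ contains a point $x$ with $x_0\ne0$, together with all the points $2^nx$. This contradicts the choice of $r$.
\end{proof}

\section{Rakotch metrization of totally contracting function systems}\label{s5}

In this section we prove the counterpart of Meyers' theorem for function systems.

\begin{proposition}\label{Rprop}
Let $\F$ be locally contracting and let $\rho_0$ be a continuous pseudometric with $\Delta_n(\rho_0,U)\to0$ for some neighborhood $U$ of $A$. Then $\F$ is Rakotch contracting for some continuous pseudometric $d\ge\frac12\min\{1,\rho_0\}$.
\end{proposition}

\begin{proof}
For $\rho=\bar\rho_0$ we have $\Delta_n(\rho,U)\le\sup_{m\ge n}\Delta_m(\rho_0,U)\to0$. By Lemma~\ref{bar} there is an adapted $\rho'\ge\rho$ with $B_{\rho'}(A,1)\subset U$. Put $q=q_{\rho',1/2}$. Lemma~\ref{weight} gives a continuous pseudometric $e\ge q$ with $e^{[1]}\le\frac12e$.

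If $q(x,y)<\frac12$, then $\rho(x,y)\le q(x,y)$ or $x,y\in U$. Applying this to the pairs $(f(x),f(y))$ with $f\in\F^n$, $n\ge3$, we get
\begin{equation}\label{unif}
e(x,y)\le2\ \Ra\ \rho^{[2n]}(x,y)\le\max\{2^{1-n},\Delta_n(\rho,U)\}.
\end{equation}
The pseudometric $\sigma=\sum_{n\in\w}2^{-n-1}\rho^{[n]}$ satisfies $\frac12\rho\le\sigma\le\rho$. The sequence $\rho^{[n]}$ is non-increasing, so for every $N\ge1$
\begin{equation}\label{drop}
\sigma-\sigma^{[1]}\ge\sum_{n<N}2^{-n-1}\big(\rho^{[n]}-\rho^{[n+1]}\big)\ge2^{-N}\big(\sigma-\rho^{[N]}\big).
\end{equation}

Put $d=\max\{\sigma,e\}$ and fix $a>0$. By \eqref{unif} there is $N\ge1$ such that $e(x,y)\le2$ implies $\rho^{[N]}(x,y)\le a/2$. Let $t\ge a$ and $d(x,y)\le t$. Then $e^{[1]}(x,y)\le t/2$. If $t\ge2$, then $\sigma^{[1]}(x,y)\le1\le t/2$. If $t<2$, then \eqref{drop} gives $\sigma^{[1]}(x,y)\le(1-2^{-N})t+2^{-N}t/2$. So $d\w_\F(t)\le(1-2^{-N-1})t$ for all $t\ge a$.
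\end{proof}

The next theorem solves \cite[Problem 6.10]{BKNNS} affirmatively. The implication $(3)\Ra(1)$ is essentially \cite[6.9]{BKNNS}.

\begin{theorem}\label{Rak}
For a compact-dominating function system $\F$ on a (completely) metrizable space the following conditions are equivalent:
\begin{enumerate}
\item $\F$ is totally contracting;
\item $\F$ is Rakotch contracting for some (complete) admissible metric;
\item $\F$ is eventually contracting for some admissible metric.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ Apply Proposition~\ref{Rprop} to a (complete) admissible metric and a neighborhood of $A$ that shrinks into every open cover.

The implication $(2)\Ra(3)$ is trivial.

$(3)\Ra(1)$ The attractor exists by Theorem~\ref{known}. Let $d$ be the given metric and let $K$ be compact. The set $O=B_d(K\cup A,1)$ is bounded, so $\Delta_n(d,O)\to0$. All sets $f(O)$, $f\in\F^n$, meet the compact set $A$. By the Lebesgue number lemma, $O$ shrinks into every open cover.
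\end{proof}

In a locally compact space, compact sets have compact neighborhoods, so we get:

\begin{corollary}
Every topologically contracting function system on a locally compact metrizable space is Rakotch contracting for some complete admissible metric.
\end{corollary}

We can also replace ``Krasnoselski\u\i'' by ``Rakotch'' in \cite[Theorem 6.12]{BKNNS}.

\begin{theorem}\label{event}
Let $\F$ be a compact-dominating eventually contracting function system on a (sequentially complete) multimetric space $(X,\D)$. Then $\F$ is Rakotch contracting for some (sequentially complete) admissible multimetric of cardinality at most $|\D|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{known}(3), $\F$ is locally contracting. Apply Proposition~\ref{Rprop} to each $\rho_0\in\D$ with $U=B_{\rho_0}(A,1)$, and conclude as in the proof of $(1)\Ra(2)$ in Theorem~\ref{main}.
\end{proof}

\section{Banach metrization of contracting function systems}\label{s6}

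In this section we characterize Banach metrizability. Kameyama \cite{Kam} did this for $X=A$, using chains of the sets $f(A)$. For a general space we need chains of images of a neighborhood of $A$, together with an extension lemma.

\subsection{Chain pseudometrics}

Let $\F$ be locally contracting, let $U$ be an invariant open neighborhood of $A$, and let $r=(r_n)_{n\in\w}$ be a {\em rate}, that is, a non-increasing sequence of positive numbers tending to $0$. A {\em cell of rank $n$} is the closure of a set $f(U)$, $f\in\F^n$, in the \v Cech--Stone compactification $\beta X$. Cells are indexed by the pairs $(n,f)$, so one set may occur with several ranks. For $a,b\in A$ put
$$p^U_r(a,b)=\inf\,(r_{n_1}+\dots+r_{n_k}).$$
The infimum is taken over all sequences of cells $C_1,\dots,C_k$ of ranks $n_1,\dots,n_k$ such that $a\in C_1$, $b\in C_k$ and consecutive cells meet. For $r_n=\lambda^n$ we write $p^U_\lambda$. If $X$ is normal, for example metrizable, then closures in $X$ give the same value. Shrinking $U$ can only increase $p^U_r$.

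\begin{lemma}\label{chain}
The function $p=p_r^U$ is a continuous pseudometric on $A$. Moreover:
\begin{enumerate}
\item if $d$ is a continuous pseudometric on $X$ and $\Delta_n(d,U)\le Mr_n$ for all $n$, then $d\le Mp$ on $A$;
\item for every $a\in A$ the function $p(a,\cdot)$ extends to a bounded continuous function $g_a:X\to\IR$ such that $\diam g_a(f(U))\le2r_n$ for all $n$ and $f\in\F^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetry and the triangle inequality are clear. The compact sets $f(A)$, $f\in\F^n$, cover $A$. Those containing a given point $a$ therefore cover a neighborhood of $a$ in $A$, on which $p(a,\cdot)\le r_n$. So $p(a,a)=0$ and $p$ is continuous.
\smallskip

1. For $a,b\in A$ extend the function $\min\{d(a,\cdot),d(a,b)\}$ continuously to $\beta X$. It oscillates by at most $Mr_n$ on a cell of rank $n$. It remains to sum along a chain.
\smallskip

2. Put $\varphi=p(a,\cdot)$, so that $0\le\varphi\le r_0$. For a cell $C$ of rank $n$ write $r_C=r_n$ and pick $a_C\in C\cap A$. For $x\in\beta X$ let
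\begin{align*}
g^-(x)&=\sup\big(\{0\}\cup\{\varphi(a_C)-r_C:C\ni x\}\big),\\
g^+(x)&=\inf\big(\{r_0\}\cup\{\varphi(a_C)+r_C:C\ni x\}\big).
\end{align*}
If cells $C,C'$ meet, then $|\varphi(a_C)-\varphi(a_{C'})|\le r_C+r_{C'}$. Hence $g^-\le g^+$.

Define $g_n^-$ like $g^-$, using only the finitely many cells of rank at most $n$. This function is upper semicontinuous. As $U$ is invariant, a cell $C$ of rank greater than $n$ lies in a cell $C'$ of rank $n$, and then $|\varphi(a_C)-\varphi(a_{C'})|\le r_n$. So $g_n^-\le g^-\le g^-_n+2r_n$, and $g^-$ is upper semicontinuous as a uniform limit of such functions. Likewise $g^+$ is lower semicontinuous.

By the Kat\v etov--Tong theorem \cite{Tong}, on a normal space a continuous function can be inserted between an upper semicontinuous function and a lower semicontinuous majorant of it. So there is a continuous $g$ on $\beta X$ with $g^-\le g\le g^+$. On every cell $C$ we have $|g-\varphi(a_C)|\le r_C$. Each $b\in A$ lies in a cell of every rank $n$, so $|g(b)-\varphi(b)|\le2r_n$ for all $n$. Thus $g_a=g|X$ is as required.
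\end{proof}

Away from the attractor the topology is recovered by the pseudometrics of Lemma~\ref{collapse}.

\begin{lemma}\label{adm}
Let $\mathcal R$ be an upward directed admissible multimetric consisting of adapted pseudometrics. Let $\D$ be a family of continuous pseudometrics that separates the points of $A$. Assume that each $q_{\rho,1/j}$, where $\rho\in\mathcal R$ and $j\in\IN$, is majorized by a multiple of a member of $\D$. Then $\D$ is admissible. If moreover $\mathcal R=\{\rho\}$, $\D=\{d\}$ and $\rho$ is complete, then so is $d$.
\end{lemma}

\begin{proof}
Let a net $(x_\alpha)$ converge to $x$ with respect to $\D$. Then $q_{\rho,1/j}(x_\alpha,x)\to0$ for all $\rho\in\mathcal R$ and $j$. We write $u$ for the function associated with $q_{\rho,1/j}$ in Lemma~\ref{collapse}.

If $x\notin A$, then $u(x)>0$ for all sufficiently large $\rho\in\mathcal R$ and $j$. Since $q_{\rho,1/j}(x_\alpha,x)\ge\min\{\rho(x_\alpha,x),u(x)\}$, we get $\rho(x_\alpha,x)\to0$. Hence $x_\alpha\to x$ in $X$.

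If $x\in A$, then $u(x_\alpha)\le q_{\rho,1/j}(x_\alpha,x)\to0$ for all $\rho$ and $j$. So $\rho(x_\alpha,A)\to0$ for all $\rho\in\mathcal R$, and the net is eventually in every neighborhood of the compact set $A$. Thus every subnet has a cluster point $y\in A$. By continuity, $d(x,y)=0$ for all $d\in\D$, so $y=x$. Again $x_\alpha\to x$ in $X$.

For the last claim let $(x_i)$ be $d$-Cauchy. If $\liminf\rho(x_i,A)=0$, then it has a cluster point in $A$ and so converges. Otherwise there is $j$ such that $u(x_i)\ge1/j$ for all large $i$. Being Cauchy for $q_{\rho,1/j}$, the sequence is then Cauchy for $\rho$, and it converges.
\end{proof}

\subsection{The metrization criteria}

\begin{theorem}\label{Ban}
For $\Lambda\in(0,1]$ and a compact-dominating function system $\F$ on a (completely) metrizable space the following conditions are equivalent:
\begin{enumerate}
\item all maps in $\F$ have Lipschitz constant less than $\Lambda$ for some (complete) admissible metric;
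\item $\F$ is totally contracting, and $p^U_\lambda$ is a metric on $A$ for some $\lambda\in(0,\Lambda)$ and some invariant open neighborhood $U$ of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ Let $d$ be the given metric, with $d^{[1]}\le\lambda d$ for some $\lambda\in(0,\Lambda)$. Use Theorem~\ref{Rak}, and apply Lemma~\ref{chain}(1) to $U=B_d(A,1)$.
\smallskip

$(2)\Ra(1)$ By Lemma~\ref{bar} there is an adapted (complete) admissible metric $\rho$. Shrinking $U$, we may assume that $\Delta_n(\rho,U)\to0$. Every set $f(U)$, $f\in\F^n$, meets $A$. Hence for each $j$ we have $\Delta_n(q_{\rho,1/j},U)=0$ for all large $n$.

Let $\kappa_1,\kappa_2,\dots$ list the pseudometrics $q_{\rho,1/j}$ and the pseudometrics $|g_a(x)-g_a(y)|$, where $a$ runs over a countable dense subset of $A$ and $g_a$ comes from Lemma~\ref{chain}(2). They separate the points of $A$, since $p^U_\lambda$ is a continuous metric. Each $\kappa_i$ is bounded and satisfies $\sup_n\lambda^{-n}\Delta_n(\kappa_i,U)<\infty$.

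Choose $t_i>0$ with $t_i\kappa_i\le2^{-i}$ and $\Delta_n(t_i\kappa_i,U)\le2^{-i}\lambda^n$ for all $n$. Then $\kappa=\sum_it_i\kappa_i$ is continuous and $\Delta_n(\kappa,U)\le\lambda^n$. For $\mu\in(\lambda,\Lambda)$, Lemma~\ref{weight} gives a continuous pseudometric $d\ge\kappa$ with $d^{[1]}\le\mu d$. By Lemma~\ref{adm}, $d$ is a (complete) admissible metric.
\end{proof}

The next corollary should be compared with the known results for one-point attractors \cite{Mey}, \cite{KT}, for finite attractors in compact spaces \cite[6.15]{BKNNS}, and for zero-dimensional compact spaces \cite{BNS}.

\begin{corollary}
For a totally contracting function system $\F$ on a (completely) metrizable space the following conditions are equivalent:
\begin{enumerate}
\item the attractor $A$ is zero-dimensional;
\item for every $\lambda\in(0,1)$ some (complete) admissible metric makes all maps in $\F$ $\lambda$-Lipschitz.
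\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Ra(2)$ Take an admissible metric $\rho$ and an invariant open $U\supset A$ with $\Delta_n(\rho,U)\to0$. Given distinct $a,b\in A$, split $A$ into disjoint closed sets $A_0\ni a$ and $A_1\ni b$. Choose a continuous $g:X\to[0,1]$ equal to $i$ on a neighborhood of $A_i$ for $i=0,1$. There is $N$ such that $g$ is constant on $f(U)$ for all $f\in\F^n$, $n\ge N$. By Lemma~\ref{chain}(1), $p^U_\lambda(a,b)\ge\lambda^N$ for every $\lambda\in(0,1)$. Now apply Theorem~\ref{Ban}.

$(2)\Ra(1)$ Take $\lambda<1/|\F|$. For each $n$ the set $A$ is covered by $|\F|^n$ sets of diameter at most $\lambda^n\diam A$. So $A$ has length zero and contains no non-degenerate continuum.
\end{proof}

For multimetrics the neighborhood and the rate may depend on the pair of points. The Edelstein case of \cite[Problem 6.1]{BKNNS} was settled in that paper. For compact-dominating systems, the next theorem and Theorem~\ref{event} give criteria in all the other cases.

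\begin{theorem}\label{multi}
For a compact-dominating function system $\F$ on a Tychonoff space the following conditions are equivalent:
\begin{enumerate}
\item $\F$ is Rakotch (resp.\ Banach) contracting for some admissible multimetric;
\item $\F$ is locally contracting, and for any distinct $a,b\in A$ we have $p^U_r(a,b)>0$ for some invariant open $U\supset A$ and some rate $r$ (resp.\ some rate of the form $r_n=\lambda^n$).
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ By Theorem~\ref{known}(3), $\F$ is locally contracting. Choose a member $d$ of the multimetric with $d(a,b)>0$ and put $U=B_d(A,1)$. Apply Lemma~\ref{chain}(1) with $r_n=\Delta_n(d,U)+2^{-n}$ (resp.\ with $r_n=\lambda^n$, where $d^{[1]}\le\lambda d$ and $0<\lambda<1$).

$(2)\Ra(1)$ Let $\D$ consist of all continuous pseudometrics for which $\F$ is Rakotch (resp.\ Banach) contracting. It separates the points of $A$, by Proposition~\ref{Rprop} (resp.\ Lemma~\ref{weight}) applied to the pseudometrics $|g_a(x)-g_a(y)|$ from Lemma~\ref{chain}(2). By Lemma~\ref{weight}, it contains a majorant of each $q_{\rho,\eta}$. So Lemma~\ref{adm} applies, with $\mathcal R$ the family of all adapted pseudometrics.
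\end{proof}

\subsection{Examples}

Problem 6.6 of \cite{BKNNS} asks whether every locally contracting system is eventually, Matkowski or Banach contracting for some admissible multimetric. All three answers are negative.

\begin{example}
On the Banach space $c_0$ consider the affine maps
$$f_i(x_0,x_1,x_2,\dots)=\big(\tfrac{x_0+i}2+x_1,\,x_2,\,x_3,\dots\big),\quad i=0,1.$$
The system $\F=\{f_0,f_1\}$ is locally contracting, but is eventually contracting for no admissible multimetric.
\end{example}

\begin{proof}
Let $(\be_n)_{n\in\w}$ be the standard basis and let $T$ be the common linear part of $f_0$ and $f_1$. Then
$$T^nx=\Big(\sum_{j\le n}2^{j-n}x_j,\,x_{n+1},\,x_{n+2},\dots\Big).$$
So $\|T^n\|\le2$ and $T^n\to0$ pointwise, hence uniformly on compact sets. For $f\in\F^n$ we have $f(x)-f(y)=T^n(x-y)$, and the segment $[0,1]\be_0$ is invariant. Thus $\F$ is compactly contracting, and so locally contracting by Theorem~\ref{known}.

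Let $\F$ be eventually contracting for a continuous pseudometric $d$. Choose $N\in\IN$ such that $\|x\|\le1/N$ implies $d(0,x)\le1$. For $t\in[0,1]$ choose $g_n\in\F^n$ with $g_n(0)\to t\be_0$. Since $T^n\be_n=\be_0$, we have $g_n(\be_n/N)\to(t+\frac1N)\be_0$. Hence
$$d\big(t\be_0,(t+\tfrac1N)\be_0\big)\le\lim_nd\w_{\F^n}(1)=0.$$
It follows that $d(0,\be_0)=0$, so such pseudometrics do not separate points.
\end{proof}

Problem 6.16 of \cite{BKNNS} asks whether, on a compact metrizable space, Banach metrizability passes from the attractor to the whole space. It does not. In particular, $U$ cannot be replaced by $A$ in Theorem~\ref{Ban}.

\begin{example}
The system $\F$ on $X=[0,1]^2$ consisting of the maps
$$f_i(t,y)=\big(\tfrac{t+i}2,\tfrac y{1+y}\big)\quad(i=0,1),\qquad f_2(t,y)=\big(\tfrac{t+y}2,0\big)$$
is topologically contracting and acts on its attractor $[0,1]\times\{0\}$ by similarities of ratio $\frac12$. It is Banach contracting for no admissible multimetric on $X$.
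\end{example}

\begin{proof}
The maps are Edelstein contractions for the metric $|t-t'|+|y-y'|$, and $\F$ maps $[0,1]\times\{0\}$ onto itself. This proves the first claim.

The sets $f(X)$, $f\in\{f_0,f_1\}^n$, are the rectangles $[l2^{-n},(l+1)2^{-n}]\times[0,\frac1{n+1}]$. Applying $f_2$, we see that every subinterval of $[0,\frac12]\times\{0\}$ of length $\frac1{2(n+1)}$ lies in $g(X)$ for some $g\in\F^{n+1}$. So every continuous pseudometric $d$ with $d^{[1]}\le\lambda d$ and $\lambda<1$ satisfies $d((0,0),(\frac12,0))\le(n+1)\lambda^{n+1}\diam_dX\to0$.
\end{proof}

The {\em shark teeth} continuum $M$ of Banakh and Nowak \cite{BN} is the union of $[0,1]\times\{0\}$ and the graphs over $[0,1]$ of the functions
$$t\mapsto\tfrac1k\operatorname{dist}(t,2^{-i_k}\IZ),\qquad i_k=\lfloor\log_2\log_2(k+1)\rfloor,\quad k\ge1.$$
It is the attractor of a topologically contracting system \cite{NS}, but not of a system that is Banach contracting for an admissible metric \cite{BN}. Whether a multimetric could do better was left open in \cite{BKNNS}.

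\begin{example}
No function system $\F$ on $M$ with $\F(M)=M$ is Banach contracting for an admissible multimetric.
\end{example}

\begin{proof}
Let $d$ be a continuous pseudometric with $d^{[1]}\le\lambda d$, where $0<\lambda<1$. Choose $s\in\IN$ with $|\F|\le2^s$. For $i\in\IN$ put $n=\lfloor(2^i-1)/s\rfloor$. The continua $f(M)$, $f\in\F^n$, cover $M$, and there are fewer than $2^{2^i}$ of them.

Let $a=(l2^{-i},0)$ and $b=((l+1)2^{-i},0)$, where $0\le l<2^i$. There are at least $2^{2^i}$ indices $k$ with $i_k=i$. The corresponding graphs contain arcs $T$ from $a$ to $b$ for which the sets $T\setminus\{a,b\}$ are pairwise disjoint and open in $M$. So for one of these arcs the set $T\setminus\{a,b\}$ contains none of our continua. Every one of them that meets $T$ must then contain $a$ or $b$. As $T$ is connected, one containing $a$ meets one containing $b$. Hence $d(a,b)\le2\lambda^n\diam_dM$.

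Summing over $l$, we get $d((0,0),(1,0))\le2^{i+1}\lambda^n\diam_dM$, which tends to $0$ as $i\to\infty$.
\end{proof}

Theorem~\ref{Rak} and Example~\ref{noBW} leave one classical condition without a characterization.

\begin{problem}
Which topologically contracting function systems on metrizable spaces consist of Boyd--Wong contractions for some admissible metric?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKNNS} T.~Banakh, W.~Kubi\'s, N.~Novosad, M.~Nowak, F.~Strobin, {\em Contractive function systems, their attractors and metrization}, Topol. Methods Nonlinear Anal. {\bf 46} (2015), 1029--1066. Statements are numbered as in arXiv:1405.6289 (May 2014).

\bibitem{BN} T.~Banakh, M.~Nowak, {\em A 1-dimensional Peano continuum which is not an IFS attractor}, Proc. Amer. Math. Soc. {\bf 141} (2013), 931--935.

\bibitem{BNS} T.~Banakh, M.~Nowak, F.~Strobin, {\em Detecting topological and Banach fractals among zero-dimensional spaces}, Topology Appl. {\bf 196} (2015), 22--30.

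\bibitem{BW} D.W.~Boyd, J.S.W.~Wong, {\em On nonlinear contractions}, Proc. Amer. Math. Soc. {\bf 20} (1969), 458--464.

\bibitem{Dum} D.~Dumitru, {\em Generalized iterated function systems containing Meir--Keeler functions}, An. Univ. Bucure\c sti Mat. {\bf 58} (2009).

\bibitem{Kam} A.~Kameyama, {\em Distances on topological self-similar sets and the kneading determinants}, J. Math. Kyoto Univ. {\bf 40} (2000), 601--672.

\bibitem{KT} H.-M.~Ko, K.-K.~Tan, {\em Contractification of a semigroup of maps}, Proc. Amer. Math. Soc. {\bf 77} (1979), 267--275.

\bibitem{Lea} S.~Leader, {\em A topological characterization of Banach contractions}, Pacific J. Math. {\bf 69} (1977), 461--466.

\bibitem{LSS} K.~Le\'sniak, N.~Snigireva, F.~Strobin, {\em Weakly contractive iterated function systems and beyond: a manual}, J. Difference Equ. Appl. {\bf 26} (2020), 1114--1173.

\bibitem{MK} A.~Meir, E.~Keeler, {\em A theorem on contraction mappings}, J. Math. Anal. Appl. {\bf 28} (1969), 326--329.

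\bibitem{Mey} P.R.~Meyers, {\em A converse to Banach's contraction theorem}, J. Res. Nat. Bur. Standards Sect. B {\bf 71B} (1967), 73--76.

\bibitem{MM1} R.~Miculescu, A.~Mihail, {\em On a question of A.~Kameyama concerning self-similar metrics}, J. Math. Anal. Appl. {\bf 422} (2015), 265--271.

\bibitem{MM2} R.~Miculescu, A.~Mihail, {\em A sufficient condition for a finite family of continuous functions to be transformed into $\psi$-contractions}, Ann. Acad. Sci. Fenn. Math. {\bf 41} (2016), 51--65.

\bibitem{MM3} R.~Miculescu, A.~Mihail, {\em A generalization for a finite family of functions of the converse of Browder's fixed point theorem}, arXiv:1701.07965.

\bibitem{Mih} A.~Mihail, {\em A topological version of iterated function systems}, An. \c Stiin\c t. Univ. Al. I. Cuza Ia\c si Mat. {\bf 58} (2012), 105--120.

\bibitem{NS} M.~Nowak, T.~Szarek, {\em The shark teeth is a topological IFS-attractor}, Siberian Math. J. {\bf 55} (2014), 296--300.

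\bibitem{Tong} H.~Tong, {\em Some characterizations of normal and perfectly normal spaces}, Duke Math. J. {\bf 19} (1952), 289--292.

\end{thebibliography}

\end{document}
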